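# Nonlinear instability of spherically symmetric space-times with trapped ghosts and nonlinear electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider general relativity with a scalar field $\psi$ having an arbitrary kinetic function $H(\psi)$, and with an arbitrary scalar-electromagnetic Lagrangian $L(\psi,F)$, admitting both electric and magnetic charges. If $H$ changes its sign (a trapped ghost), the effective potential for radial perturbations has a pole at the transition sphere $H=0$. Mode analyses have led to the conclusion that such spheres can stabilize wormholes and regular black holes. Using the full nonlinear equations, we prove the opposite: a static solution with a generic transition sphere in its static region is unstable for every $H$ and $L$. Arbitrarily small smooth spherical perturbations, initially supported away from the sphere, have no spherically symmetric evolution past the moment when their front reaches it. This holds even for weak solutions with only a continuously differentiable scalar field. The main tool is an exact identity for the Misner–Sharp mass, a nonlinear counterpart of the master equation for perturbations.

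## 1. Introduction

Wormholes and black bounces in general relativity require exotic matter, which is not observed in weak fields. Bronnikov and Sushkov [1] therefore proposed a scalar field that is phantom in a strong-field region and canonical elsewhere, called a trapped ghost. Such fields also support black universes [2] and other regular black holes [3]. Combined with nonlinear electrodynamics (NED), they can source any static, spherically symmetric metric, and in general the change of sign cannot be avoided in this construction [4].

Configurations with purely phantom scalars have usually been found unstable under radial perturbations [5, 6, 7]. A general tool for such studies was given by Bronnikov, Ibadov, Shaymanova and Shukurullokhon [8]. They derived the effective potential $V_{\rm eff}$ of linear monopole perturbations for any kinetic function $H(\psi)$, trapped ghosts included, and any interaction $L(\psi,F)$. The potential reduces the stability problem to a spectral one, to be solved separately for each model.

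For trapped ghosts this problem is unusual. Near a transition sphere $V_{\rm eff}\approx-1/(4z^2)$, where $z$ is the tortoise coordinate, and it was argued in [9] that finiteness of perturbations there has a strong stabilizing effect. The most recent study [10] splits the spectral problem into sub-problems separated by the transition spheres. Most of them have growing modes, but for the wormholes considered they have no common eigenvalue. These wormholes are accordingly found to be linearly stable.

There are also earlier warnings. Vikman [11] found that, in cosmology, a single scalar field crosses the phantom divide only along exceptional trajectories or with unstable perturbations. Faraoni and Lanahan-Tremblay [12] noted that the initial value formulation of scalar-tensor gravity breaks down where the scalar wave operator degenerates. These arguments do not decide what happens to small perturbations of a static solution that is already smooth at a timelike transition surface.

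In the present paper we answer this question for the whole class of theories of [8], without linearization. We prove that a solution which is static ahead of a radial light front must also be static just behind it, at the point where the front meets a transition sphere (Theorem 1). It follows that arbitrarily small perturbations destroy the solution within a time independent of their amplitude (Theorem 2). In particular, the absence of common eigenvalues found in [10] does not imply stability.

The proof uses two classical ideas. One is to complete a square with the aid of a field of extremals [13], as in Bogomol'nyi's bound [14]. The other is to compare positive solutions through the logarithm of their ratio [15].

The paper is organized as follows. Section 2 presents the field equations and the class of solutions. Section 3 derives the mass identity. Theorems 1 and 2 are proved in Sections 4 and 5. Section 6 compares the result with the mode analysis, and Section 7 is a conclusion.

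## 2. Field equations in null coordinates

**Basic equations.** With the conventions of [8], the action is

$$
S=\frac1{16\pi}\int\sqrt{-g}\,d^4x\,\Big[R+2H(\psi)g^{\mu\nu}\psi_{,\mu}\psi_{,\nu}-L(\psi,F)\Big],\qquad F=F_{\mu\nu}F^{\mu\nu}. \tag{1}
$$

The functions $H$ and $L$ are smooth, and $L$ may include a scalar potential. This action also describes the Einstein frame of scalar-tensor gravity with NED, where a zero of $H$ means that the Brans–Dicke function passes through $-3/2$.

We write a general spherically symmetric metric as

$$
ds^2=N(u,v)\,du\,dv-r^2(u,v)\,d\Omega^2 .
$$

Subscripts denote partial derivatives. The electromagnetic equations give constant charges $q_e,q_m$ and the algebraic relation

$$
F=2r^{-4}\big(q_m^2-q_e^2/L_F^2\big). \tag{2}
$$

If $q_e\ne0$, we assume that $L_F\neq0$ and $r^4L_F^3\ne4q_e^2L_{FF}$ in the part of the background under study. Both expressions occur as denominators in the potential of [8]. Then (2) defines a smooth function $F(r,\psi)$ near the background, and we stay on this branch.

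The function $L$ enters the remaining equations only through the energy density

$$
\rho(r,\psi)=\frac L2+\frac{2q_e^2}{r^4L_F},\qquad \rho_\psi=\frac{L_\psi}{2}.
$$

The second equality follows by differentiating (2). The $(u,v)$ components of the Einstein equations and the scalar equation are

$$
(rr_u)_v=-\frac N4(1-r^2\rho),\qquad
\Big(\frac{r_u}{N}\Big)_u=-\frac{rH\psi_u^2}{N},\qquad
\Big(\frac{r_v}{N}\Big)_v=-\frac{rH\psi_v^2}{N},
$$

$$
2H\,\Box\psi+H_\psi\,\psi^{,\mu}\psi_{,\mu}+\rho_\psi=0 .
$$

The angular Einstein equation will not be needed.

Introduce the Misner–Sharp mass $m$ [16] and the derivatives with respect to $r$ along the two families of light rays:

$$
A\equiv1-\frac{2m}{r}=-\frac{4r_ur_v}{N},\qquad D_+=\frac{\partial_v}{r_v},\qquad D_-=\frac{\partial_u}{r_u},\qquad p_\pm=D_\pm\psi .
$$

Where $r_ur_v\ne0$, elimination of $N$ gives

$$
r_{uv}=k\,r_ur_v,\qquad k\equiv\frac{2m-r^3\rho}{r^2A}, \tag{3}
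$$

$$
D_\pm m=\frac{r^2}{2}\big(\rho+AHp_\pm^2\big), \tag{4}
$$

$$
2H\Big[D_\mp p_\pm+kp_\pm+\frac{p_++p_-}{r}\Big]+H_\psi\,p_+p_-=\frac{\rho_\psi}{A}. \tag{5}
$$

These equations hold for either sign of $A$ and are invariant under relabeling of $u$ and $v$.

**Transition spheres.** Let a smooth background be given by $\psi=\Psi(r)$, $m=\bar m(r)$, so that $p_+=p_-=\Psi'$. We call a solution *static* on a set where it obeys these two relations. In a static region, (3) gives $z_{uv}=0$ for the tortoise coordinate $z(r)$, which satisfies $z''=-kz'$. Such a region is therefore isometric to a part of the background. We keep the word "static" also for $A<0$.

We call $r=r_0$ a *generic transition sphere* if $dr\ne0$ and $A\neq0$ there, and $H(\Psi(r))$ has a simple zero at $r_0$. We denote $m_0=\bar m(r_0)$.

Near this sphere we can reparametrize the field so that

$$
H=\varepsilon_0\psi,\qquad\varepsilon_0=\pm1 .
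$$

Indeed, if originally the field is $\phi$ and $H=\phi\,h(\phi)$ with $h(0)\neq0$, the required smooth substitution is $\psi=\phi\big[\frac32\int_0^1|\theta h(\theta\phi)|^{1/2}d\theta\big]^{2/3}$. Equation (5) at $\psi=0$ then gives

$$
\varepsilon_0\rho_\psi/A=\Psi'(r_0)^2>0\quad\text{on the sphere}. \tag{6}
$$

We also use the canonically normalized field $\chi$ and the variable $y$:

$$
\chi=\tfrac23\,\psi|\psi|^{1/2},\qquad y=r\chi,\qquad Hp_\pm^2=\varepsilon\,(D_\pm\chi)^2,\qquad\varepsilon={\rm sign}\,H .
$$

Orient the coordinates so that $r_ur_v<0$. For $\psi\neq0$, Eq. (5) is equivalent, by (3), to

$$
y_{uv}=-J,\qquad J=|r_ur_v|\,\frac{{\rm sign}\,\psi}{|\psi|^{1/2}}\,B,\qquad
B(r,m,\psi)=\frac{\varepsilon_0r\rho_\psi}{2A}+\frac23k\psi^2 . \tag{7}
$$

The function $B$ is smooth, and by (6) it is positive near $(r_0,m_0,0)$.

**Regular solutions.** A nonexistence theorem is stronger if the class of solutions is wide. Let $Z$ be the set where $\psi=0$. We call a solution *regular* if:

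1. $r$, $m$ and $\chi$ are $C^1$ functions of $u,v$;
2. Eq. (3) holds in the sense of distributions, and Eqs. (4) and (7) hold outside $Z$, the latter also in the sense of distributions;
3. $Z$ has no interior points.

The last condition is required by the scalar equation, which on an open subset of $Z$ would read $\rho_\psi=0$, contrary to (6). We use the equations only near static regions, where $r_ur_v\ne0$ and $A\ne0$ hold by continuity.

Every weak solution with a $C^2$ metric and $\psi\in C^1$ is regular. The definition does not assume that $\nabla\psi$ is bounded or that $Z$ is a curve.

For any regular solution,

$$
\chi_u=\chi_v=0,\qquad y_u=y_v=0\qquad\text{on }Z. \tag{8}
$$

Indeed, if $d\chi\neq0$ at a point of $Z$, then $\varepsilon$ takes both signs arbitrarily close to it. By (4), $\varepsilon(D_\pm\chi)^2$ extends continuously to this point. Hence $D_\pm\chi=0$ there, a contradiction.

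## 3. An exact identity for the mass

We first include the background in a family of static solutions, all of them smooth at $\psi=0$.

**Lemma 1.** *Near the point $(r,\psi)=(r_0,0)$ there are smooth functions $M(r,\psi)$ and $p(r,\psi)\ne0$ such that $M(r,\Psi)=\bar m$, $p(r,\Psi)=\Psi'$, and*

$$
M_\psi=r^2\hat AHp,\qquad M_r=\frac{r^2}{2}\big(\rho-\hat AHp^2\big),\qquad\hat A\equiv1-\frac{2M}{r}. \tag{9}
$$

*Proof.* For $a$ close to $r_0$, we seek a static solution with $p=d\psi/dr$ and

$$
r=a,\qquad m=m_0+\frac12\int_{r_0}^a r^2\rho(r,0)\,dr\qquad\text{at }\psi=0. \tag{10}
$$

With $\psi$ as the independent variable, Eqs. (4) and (5) become

$$
\frac{dr}{d\psi}=\frac1p,\qquad
\frac{dm}{d\psi}=\frac{r^2}{2}\Big(\frac\rho p+AHp\Big),\qquad
\frac{d(\psi p^2)}{d\psi}=\frac{\varepsilon_0\rho_\psi}{A}-2\psi\Big(k+\frac2r\Big)p .
$$

Integrate them from $\psi=0$. The third equation then says that $p^2$ is the mean value of its right-hand side between $0$ and $\psi$. We choose $p$ with the sign of $\Psi'$.

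Regard the values of $r,m,p^2$ at $\theta\psi$, $0\le\theta\le1$, as elements of $C[0,1]$. The integrated equations form a smooth system for them, with parameters $(a,\psi)$. At $\psi=0$ the first two equations reduce to (10), and the third expresses $p^2$ in terms of $r$ and $m$, with $p^2>0$ by (6). The linearization is thus triangular, with identity operators on the diagonal.

The implicit function theorem gives a locally unique solution, smooth in $(a,\psi)$. By uniqueness, $a=r_0$ is the background. Since $\partial r/\partial a=1$ at $\psi=0$, these solutions cover a neighborhood of $(r_0,0)$ exactly once. Their masses and slopes define $M(r,\psi)$ and $p(r,\psi)$.

Put $d/dr=\partial_r+p\,\partial_\psi$ and $\Pi=r^2\hat AHp$. The static equations read

$$
M_r+pM_\psi=\frac{r^2}{2}\big(\rho+\hat AHp^2\big),\qquad
\frac{d\Pi}{dr}=\frac{r^2}{2}\big(\rho_\psi+\hat AH_\psi p^2\big)-rHp^2\,\Pi , \tag{11}
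$$

where we used $d\hat A/dr=\hat A(k-rHp^2)$. Differentiating the first equation in $\psi$ and subtracting the second, we find

$$
\frac{d}{dr}(M_\psi-\Pi)=-\big(p_\psi+rHp^2\big)(M_\psi-\Pi).
$$

At $\psi=0$ we have $\Pi=0$. Also $M_r=r^2\rho/2$ there by (10), so that $M_\psi=0$ by (11). Hence $M_\psi=\Pi$ everywhere, and (11) gives the formula for $M_r$. ∎

Now take any regular time-dependent solution with values in this neighborhood, and define

$$
\mu=m-M(r,\psi),\qquad P=|\psi|^{1/2}p(r,\psi).
$$

Equations (4) and (9) give

$$
D_\pm\mu=\tfrac12r^2H\big(Ap_\pm^2-2\hat A\,p\,p_\pm+\hat Ap^2\big).
$$

Since $\hat A=A+2\mu/r$, we arrive at the exact identity

$$
D_\pm\mu=\varepsilon\Big[\frac{r^2A}{2}\,(D_\pm\chi-P)^2+rP\,(P-2D_\pm\chi)\,\mu\Big]. \tag{12}
$$

By (9), $M$ is a $C^1$ function of $(r,\chi)$, with $M_\chi=\varepsilon r^2\hat AP$. Thus $\mu\in C^1$. On $Z$ we have $P=0$, and (8) and (12) give

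$$
d\mu=0\quad\text{on }Z. \tag{13}
$$

The quantity $\mu$ measures the energy of a perturbation. Equation (13) says that this energy cannot cross a transition surface, however the surface moves.

## 4. Wave fronts at a transition sphere

Let $O=(0,0)$ be a point on a generic transition sphere. We choose the coordinates so that the background depends on $v-u$ only, and the sign of $\psi$ so that it equals the sign of $v-u$. Either side of the sphere may be the side $v>u$.

**Theorem 1.** *If a regular solution, defined in a neighborhood of $O$, coincides with the background for $v\le0$, then it is static in a neighborhood of $O$.*

We work in a square $|u|,|v|\le\delta$ so small that $r_ur_v<0$, $A\ne0$, $B>0$, and Lemma 1 applies.

**Step 1: the shape of the transition set.** By (7), $y_{uv}$ has the sign opposite to that of $y$. Therefore a null line cannot leave $Z$ and return to it. Indeed, between two consecutive zeros on a line $u=$ const, the function $y_u$ would be strictly monotonic, while by (8) it vanishes at both ends. The same holds for $y_v$ on lines $v=$ const.

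A line $u={\rm const}<0$ leaves $Z$ at $v=u$, in the unperturbed region. Hence $y>0$ for all $u<0$, $v>u$.

Choose $\delta_1>0$ such that $y(\delta,v)<0$ for $0\le v\le\delta_1$. On each line $v=$ const of this strip, the zeros of $y$ form an interval

$$
0\le u_1(v)\le u\le u_2(v)<\delta .
$$

We have $y>0$ for $u<u_1$ and $y<0$ for $u>u_2$. As $u$ grows, $y_v$ decreases to zero at $u_1$ and increases from zero after $u_2$. Thus $y_v\ge0$ in the strip, and $u_1(v)$ and $u_2(v)$ are nondecreasing. Both vanish at $v=0$.

Moreover, $u_2(v)>0$ for $v>0$. Otherwise, on some interval $0\le v\le v_*$ we would have $y=0$ at $u=0$ and $y<0$ at $u>0$. Then (7) would give

$$
y_u(u,v_*)-y_u(u,0)=\int_0^{v_*}|J|\,dv\to\infty\qquad(u\to+0),
$$

which contradicts $y\in C^1$.

Let $\Gamma$ be the graph of $u_2(v)$, with any jumps filled by segments $v=$ const. It lies in $Z$, because $Z$ is closed and meets each null line in a connected set. It starts at $O$ and, being monotonic, is rectifiable.

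**Step 2: the side $\psi<0$ remains static.** Since $\mu(O)=0$, Eq. (13) gives $\mu=0$ on $\Gamma$.

Take a line $u=$ const with $0<u<u_2(\delta_1)$, and follow it from $v=0$ to its first zero of $y$, which lies on $\Gamma$. The function $\mu$ vanishes at both ends of this segment. Along it, $\varepsilon$, $A$ and $r_v$ have fixed signs. Multiplying (12) by a positive integrating factor $I$, we obtain

$$
\int I\,r^2|A|\,(D_+\chi-P)^2\,|r_v|\,dv=0 .
$$

Hence $D_+\chi=P$ on the segment, and then $\mu=0$ by (12).

So $d\psi/dr=p(r,\psi)$ along the segment, and its initial point lies on the curve $\psi=\Psi(r)$. Uniqueness for this smooth equation gives $\psi=\Psi(r)$, and then $m=\bar m(r)$. The side $\psi<0$ is therefore static, and each segment ends at $r=r_0$, $m=m_0$.

It follows that near $O$ the curve $\Gamma$ is the $C^1$ level curve $r=r_0$. In particular, $u_2$ is continuous. If $u_1(v_*)<u_2(v_*)$ at some small $v_*>0$, then $Z$ contains the nonempty open set

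$$
u_1(v_*)<u<u_2(v),\qquad v<v_* ,
$$

which is excluded. Thus near $O$ the set $Z$ is precisely the curve $r=r_0$, and $y>0$ on its other side.

**Step 3: the side $\psi>0$ is determined by the data on $Z$.** Along $Z$ we have $|r_u|\,du=|r_v|\,dv$. We can therefore relabel the null lines so that $Z$ is the diagonal $u=v$, with $|r_u|=|r_v|=1$ on it. Do the same for the background, and mark its functions of $(u,v)$ by bars. On the diagonal the two solutions have equal $r,r_u,r_v,m$, and both satisfy $y=y_u=y_v=0$.

Consider the triangle $-\delta\le u<v\le\delta$, with a smaller $\delta$ if necessary, and put $s=v-u$. Below, $c$ and $C$ denote positive constants that can be kept fixed as $\delta$ decreases. Integration of (7) from the diagonal gives

$$
y_v=\int_u^vJ(u',v)\,du',\qquad y_u=-\int_u^vJ(u,v')\,dv',\qquad y=\iint_{u<u'<v'<v}J\,du'dv'. \tag{14}
$$

Since $\psi=(3y/2r)^{2/3}$, we have $cy^{-1/3}\le J\le Cy^{-1/3}$.

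By (14), $y_v>0>y_u$, so $y(u',v')\le y(u,v)$ in the last integral. Hence $y\ge cs^2y^{-1/3}$, that is, $y\ge cs^{3/2}$. This gives $J\le Cs^{-1/2}$, and (14) then yields

$$
cs^{3/2}\le y\le Cs^{3/2},\qquad 0<y_v\le Cs^{1/2},\qquad cs^{-1/2}\le J\le Cs^{-1/2}.
$$

The background obeys the same bounds. The following suprema over the triangle are therefore finite:

$$
\Lambda=\sup\big|\ln(J/\bar J)\big|,\qquad
X=\sup\big(|r-\bar r|+|r_u-\bar r_u|+|r_v-\bar r_v|+|m-\bar m|\big).
$$

Because $J$ and $\bar J$ are positive, (14) implies

$$
|\ln(y/\bar y)|\le\Lambda,\qquad|\ln(y_v/\bar y_v)|\le\Lambda .
$$

Using $\psi=(3y/2r)^{2/3}$ and $r\chi_v=y_v-yr_v/r$, we obtain

$$
|\psi-\bar\psi|\le Cs\,(\Lambda+X),\qquad|\chi_v-\bar\chi_v|\le C(\Lambda+X).
$$

The right-hand sides of (3) and of

$$
m_v=\tfrac12r^2\big(\rho\,r_v+\varepsilon A\chi_v^2/r_v\big)
$$

are smooth functions of $r,r_u,r_v,m,\psi,\chi_v$. We integrate the differences of $r_u$, $r$ and $m$ from the diagonal along $v$, and the difference of $r_v$ along $u$. The result is

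$$
X\le C\delta\,(\Lambda+X). \tag{15}
$$

Finally, $\ln J=\ln|r_ur_v|-\frac13\ln(3y/2r)+\ln B(r,m,\psi)$, so that

$$
\Lambda\le\tfrac13\Lambda+CX+C\delta\,(\Lambda+X). \tag{16}
$$

For small $\delta$, inequalities (15) and (16) force $\Lambda=X=0$. The side $\psi>0$ is also static, and Theorem 1 is proved. ∎

The proof does not use the sign of $A$ or of $\varepsilon_0$. It applies to fronts arriving from the canonical or from the phantom side, and to transition spheres inside a horizon.

## 5. Instability of static solutions

**Propagation away from the sphere.** Where $\psi\neq0$, $r_ur_v\ne0$ and $A\ne0$, the usual uniqueness properties hold. Subtract the static equations from (4) and (5). We obtain a linear homogeneous system, with continuous coefficients, for the quantities

$$
\psi-\Psi(r),\qquad m-\bar m(r),\qquad p_\pm-\Psi'(r).
$$

Each of them is transported along a null direction. Gronwall's inequality then gives the first two of the following properties, and the third follows from the second.

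- (a) The solution is static near any part of an initial surface carrying the background data.
- (b) If it is static on two transversal null segments with a common end, it is static in a sufficiently thin rectangle spanned by them. This holds in any of the four quadrants.
- (c) If it is static on a compact null segment and in a neighborhood of one of its points, it is static in a thin strip along the whole segment.

Theorem 1 and (c) already give a physical statement. Suppose a spherical pulse travels through the unperturbed background toward a generic transition sphere, meeting no other transition sphere, throat or horizon. If the solution is nonstatic immediately behind the front, it cannot be regular at the point where the front reaches the sphere.

**The initial value problem.** For initial data we must also prove that the region ahead of the front stays unperturbed, since it contains a part of the transition surface.

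Let a generic transition sphere with $A>0$ be located at $z=0$, and put $u=t-z$, $v=t+z$. Take any $d>0$ such that in the layer $|z|\le d$ the background has $A>0$, $\bar r_z\ne0$, and no other zero of $H$. At $t=0$ prescribe

$$
r=\bar r(z),\qquad r_t=0,\qquad\psi=\bar\psi(z)+h_0(z),\qquad\psi_t=h_1(z). \tag{17}
$$

Here $h_0$ and $h_1$ are smooth and vanish for $z\le d$. We require that on no interval $d<z<d+\delta$ do they both vanish identically.

The mass is found from the constraint following from (4),

$$
m_z=\frac{r^2}{2}\Big[\rho\,r_z+\frac{AH}{r_z}\big(\psi_z^2+\psi_t^2\big)\Big],
$$

with $m=\bar m$ for $z\le d$. This is a linear equation for $m$, so the data can be arbitrarily close to the background in every $C^n$ norm. For the outermost sphere of an asymptotically flat trapped-ghost solution, compactly supported $h_0,h_1$ give asymptotically flat data.

**Theorem 2.** *No regular solution with the data (17) exists in any neighborhood of the diamond $|t|+|z|\le d$. If $h_1=0$, none exists even in a neighborhood, within $t\ge0$, of the future half of this diamond.*

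*Proof.* Suppose a regular solution exists in the triangle $T=\{t\ge0,\ u\le b,\ v\le b\}$, with $b$ slightly larger than $d$. Let $\tau$ be the supremum of those $v_*\le d$ for which it is static in $T\cap\{v\le v_*\}$. By (a), $\tau>-b$. For $v\le\tau$ the solution coincides with the background, since $z(r)$ obeys $z_{uv}=0$ with the background data.

We claim that the solution is static in a strip along the ray $v=\tau$.

- If $\tau<0$, the ray does not meet the sphere, and the claim follows from (a) and (c).
- If $\tau\ge0$, the ray meets the sphere at $u=v=\tau$. Theorem 1 makes the solution static near this point, and (c) extends this along the ray. For $\tau=0$ we first continue the solution to $t<0$, near the origin, by the background.

If $\tau<d$, this strip, together with (a) near its initial end, contradicts the definition of $\tau$. Hence $\tau=d$, and the strip shows that the solution is static on a segment

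$$
u=-d,\qquad d\le v\le d+\delta .
$$

If the solution also exists near the past half of the diamond, time reversal shows that it is static on a segment $v=d$, $-d-\delta\le u\le-d$. By (b), it is static in a small rectangle spanned by these two segments. This rectangle contains an initial interval to the right of $z=d$. So $h_0=h_1=0$ on this interval, contrary to the assumption.

If $h_1=0$, then $r_t=\chi_t=m_t=0$ at $t=0$. A regular solution for $t\ge0$ then extends to $t<0$ by reflection, and the same contradiction follows. ∎

Thus every time-symmetric perturbation of this form destroys the solution by the time $t=d$. This time does not depend on the amplitude, and $d$ may be taken arbitrarily small.

**Examples.** The assumptions on the sphere can be read off from the metric. In the quasiglobal coordinate $x$, defined by $g_{tt}g_{xx}=-1$, the static equations give

$$
r_{xx}=-rH\psi_x^2 .
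$$

For models with $\psi_x\ne0$, simple zeros of $H$ are therefore the simple zeros of $r_{xx}$. If a phantom layer contains a throat, $r$ is convex in the layer, so $r_x\ne0$ at its boundaries automatically.

For instance, the models of [1, 9] have $\psi_x\neq0$ and, in units of a length scale,

$$
r=\frac{x^2+1}{\sqrt{x^2+n}},\qquad r_x=\frac{x(x^2+2n-1)}{(x^2+n)^{3/2}},\qquad r_{xx}=\frac{n(2n-1)-(n-2)x^2}{(x^2+n)^{5/2}},\qquad n>2 .
$$

The two zeros of $r_{xx}$ are simple, and $r_x\neq0$ at them. Theorem 2 applies to all wormholes of this family, for every mass, and to all its black universes with a transition sphere outside the horizon. It equally applies to the scalar-NED sources of [4] whenever they contain a generic transition sphere with $A>0$.

## 6. Nonlinear versus mode stability

Let us see why the spectral problem misses this instability. In the gauge $\delta r=0$, the wave equation of [8] has the form

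$$
r^2H\,\delta\psi_{tt}-(r^2H\,\delta\psi_z)_z+r^2HW\,\delta\psi=0,
$$

where $W(z)$ is determined by the background.

Let $\eta(z)$ be the derivative of $\psi$ with respect to $a$, at fixed $r$, in the family of Lemma 1. By (9), this variation satisfies $\delta m=r^2AH\Psi'\eta$, which is the integrated constraint used in [8]. Hence $\eta$ is a static solution of the wave equation. It is smooth, and $\eta(0)=-\Psi'(r_0)\neq0$. Substituting $\delta\psi=\eta\,\xi$, we obtain near the sphere

$$
K\xi_{tt}=(K\xi_z)_z,\qquad K=r^2H\eta^2,\qquad V_{\rm eff}=\frac{(|K|^{1/2})_{zz}}{|K|^{1/2}}\approx-\frac1{4z^2}. \tag{18}
$$

Suppose that $\xi$ is $C^1$ in a small diamond $|t|+|z|\le b$, is $C^2$ for $z\neq0$, and has zero initial data for $z\le0$. The energy $\int|K|(\xi_t^2+\xi_z^2)\,dz$ has no flux through $z=0$. Therefore $\xi=0$ in the left half of the diamond, and $\xi=\xi_t=\xi_z=0$ at $z=0$.

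In the right half $K_z/K>0$, and (18) gives

$$
\frac{d}{dz}\int_{|t|<b-z}(\xi_t^2+\xi_z^2)\,dt\le-\frac{2K_z}{K}\int_{|t|<b-z}\xi_z^2\,dt\le0 .
$$

Thus $\xi=0$ there too. The linear problem is already overdetermined: smooth data on one side of the sphere cannot be chosen independently of those on the other.

This explains the lack of common eigenvalues. Each side evolves autonomously and prescribes its own displacement $-\delta\psi/\Psi'$ of the transition sphere, and in general the two displacements disagree. Requiring them to agree removes the growing modes, but it also removes the evolution of ordinary initial data. If instead $\delta\psi$ may jump at $z=0$, no common eigenvalue is needed, and the growing modes of the sub-problems found in [10] become admissible. Theorem 2 shows that the mismatch is not an artifact of linearization, and that a nonlinear motion of the sphere cannot repair it.

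## 7. Concluding remarks

We have settled the radial stability problem for static solutions of the theory (1) having a generic transition sphere in a static region. All of them are unstable, in the strong sense that arbitrarily small smooth perturbations have no regular evolution past a fixed time. The result holds for any scalar potential, any NED, any scalar-electromagnetic coupling, and both kinds of charge, subject to the solvability condition for (2). It requires no knowledge of the spectrum of $V_{\rm eff}$.

The theorems concern spherically symmetric evolutions. They show that regularity is lost, but do not determine the form of the resulting singularity. Continuations with a surface layer or a discontinuous field are not excluded, but would need junction rules in addition to the action (1).

We have not treated multiple zeros of $H$, or transition spheres coinciding with a horizon or with a critical point of $r$. The spheres where the nonminimal coupling function of a scalar-tensor theory vanishes are also outside our assumptions, since the Einstein frame is singular there.
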